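# A short proof of Schick's theorem on the Baum–Connes conjecture for group extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schick proved that the Baum–Connes conjecture with coefficients passes to torsion-free extensions of certain cohomologically complete groups, and deduced the conjecture for the braid groups. We prove his theorem, under weaker hypotheses, in about a page. The group theory uses no completions, compactness arguments, spectral sequences or stable homotopy theory. For the braid groups we also give a proof without cohomology, based on a few lines of linear algebra with Burau matrices.

## 1. Introduction

All groups are countable and discrete. A group *satisfies BC* if it satisfies the Baum–Connes conjecture with arbitrary coefficients. We use the same general facts about BC as Schick [Sch].

- **(S)** BC passes to subgroups [CE].
- **(E)** Let $\pi\colon G\to Q$ be an epimorphism. If $Q$ satisfies BC, and $\pi^{-1}(F)$ satisfies BC for every finite subgroup $F\le Q$, then $G$ satisfies BC [CE, §3], [OO, Theorem 3.1].
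- **(A)** All a-T-menable groups, in particular amenable groups and free groups, satisfy BC [HK].

When $Q$ is finite, (E) says nothing. That case is the content of the following theorem.

**Theorem A** (Schick [Sch, Theorem 10]). *Let $1\to H\to G\to Q\to1$ be exact, with $G$ torsion-free. Suppose that $H$ and $Q$ satisfy BC and that $H$ has a finite classifying space. For a prime $p$, let $\mathcal N_p$ be the family of normal subgroups of $H$ of finite $p$-power index. Suppose that for every $p$:*

*(a) inflation $\varinjlim_{N\in\mathcal N_p}\mathrm H^*(H/N;\mathbb F_p)\to \mathrm H^*(H;\mathbb F_p)$ is bijective;*

*(b) every $N\in\mathcal N_p$ contains a subgroup $V\trianglelefteq H$ with $H/V$ torsion-free and elementary amenable.*

*Then $G$ satisfies BC.*

In Schick's terminology, (a) says that $H$ is *cohomologically complete*, and (b) that it has *enough amenable torsion-free quotients*. His main application is the following.

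**Theorem B** (Schick). *The braid groups $B_n$ satisfy BC.*

### Previous proofs

Schick reduces to finite $Q$ and then looks for a torsion-free amenable quotient $G/U$ with $U\le H$. We keep this strategy. All the difficulty lies in finding $U$.

Schick takes $U$ from a theorem of Linnell and Schick [LS], which also treats groups with torsion. Its proof uses pro-$p$ completions, the Atiyah–Hirzebruch spectral sequence for stable cohomotopy, and a fixed-point theorem of Jackowski.

The simplest earlier argument I know is Schreve's remark on the torsion-free case [Schr, end of §4]. It is stated for profinite completions and adapts to pro-$p$ completions. It avoids stable cohomotopy, and consists of these steps:

1. Show that the finite extension remains exact after completion.
2. Transfer the isomorphism between continuous and discrete cohomology from $H$ to its finite extensions.
3. Construct a cofinal family of candidates for $U$. If all fail, extract one nontrivial subgroup of $Q$ that lifts to all the corresponding quotients.
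4. Use compactness to lift this subgroup to the completion.
5. Contradict finiteness of cohomological dimension.

To obtain Theorem B in either way, one must also prove that the pure braid groups satisfy the hypotheses. Another source of a suitable quotient of $B_n$ is Graff's theorem that homotopy braid groups are torsion-free [Gr], proved using welded braids.

### What is new

**A shorter proof of Theorem A (§§2–3).** We use the same obstruction as Schreve in step 5: a cyclic group of order $p$ has mod $p$ cohomology in every degree. Steps 1, 3 and 4 disappear. A single cohomology class vanishes in a direct limit, and any stage at which it vanishes is a quotient of the required kind. Of step 2 we need only injectivity, which follows from the four lemma.

**Weaker hypotheses.** Since it uses no compactness, the proof needs neither finite generation nor finite quotients. It gives the following statement.

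**Theorem A′.** *Theorem A remains true with all of the following changes:*

- *$H$ need only have a finite-dimensional classifying space;*
- *$\mathcal N_p$ may be any nonempty family of normal subgroups of $H$, of finite or infinite index, that is closed under finite intersections and under conjugation by $G$;*
- *in (b), "elementary amenable" may be replaced by "amenable".*

This contains Theorem A. Taking all normal subgroups of finite index, it also contains Schreve's variant for good groups [Schr, §4].

**An elementary proof of Theorem B (§4).** This is independent of Theorem A, uses no cohomology, and gives $U$ explicitly.

Schick's other examples follow from Theorem A together with the known verifications of its hypotheses, which we do not repeat. No result of [Sch], [LS], [Schr] or [Gr] is used below.

## 2. Reduction to prime index

**Lemma 1.** *Let $H\trianglelefteq G$ have finite index and satisfy BC. Suppose that for each subgroup $\Gamma$ with $H<\Gamma\le G$ and $p=[\Gamma:H]$ prime, there is $V_\Gamma\trianglelefteq H$ such that $H/V_\Gamma$ is torsion-free amenable and*

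$$g^p\notin V_\Gamma\qquad\text{for all } g\in\Gamma\setminus H. \tag{$*$}$$

*Then $G$ satisfies BC.*

*Proof.* Let $U\trianglelefteq G$ be the intersection of $H$ with all $G$-conjugates of all the $V_\Gamma$. This is a finite intersection because $G/H$ is finite. Thus $H/U$ embeds in a finite product of torsion-free amenable groups. Hence $H/U$ is torsion-free and $G/U$ is amenable.

Suppose that $gU\in G/U$ has prime order $p$. Then $g\notin H$, so $H$ has index $p$ in $\Gamma=\langle H,g\rangle$. But $g^p\in U\le V_\Gamma$, contradicting $(*)$. So $G/U$ is torsion-free.

Now $U$ satisfies BC by (S), $G/U$ does by (A), and therefore $G$ does by (E). ∎

## 3. Proof of Theorems A and A′

Assume the hypotheses of Theorem A′.

**Lemma 2.** *Let $H<\Gamma\le G$ with $p=[\Gamma:H]$ prime. Then there is $N\in\mathcal N_p$ such that $g^p\notin N$ for all $g\in\Gamma\setminus H$.*

*Proof.* Put $C=\Gamma/H$. Each member of $\mathcal N_p$ has at most $p$ conjugates under $\Gamma$, and their intersection lies in $\mathcal N_p$. So we may let $N$ range over the members that are normal in $\Gamma$, without changing the limit in (a).

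For a finite $\mathbb F_p[C]$-module $M$, consider inflation

$$\alpha\colon\ L^n(M):=\varinjlim_N \mathrm H^n(\Gamma/N;M)\longrightarrow \mathrm H^n(\Gamma;M).$$

**Step 1: $\alpha$ is injective for all $n$ and $M$.**

For $M=\mathbb F_p[C]$, Shapiro's lemma [Br, III.6] identifies $\alpha$ with the map in (a). Indeed, the Shapiro isomorphism is restriction followed by taking the coefficient of $1\in C$, so it commutes with inflation. Hence $\alpha$ is bijective for finite free modules.

For general $M$ we use induction on $n$. When $n=0$, $\alpha$ is the identity of $M^C$. When $n\ge1$, embed $M$ in the free module $F=\operatorname{Map}(C,M)$ by $u\mapsto(c\mapsto cu)$, where $C$ acts on $F$ by translation. Direct limits are exact, so we get a commutative diagram with exact rows:

$$
\begin{array}{ccccccc}
L^{n-1}(F)&\to&L^{n-1}(F/M)&\to&L^n(M)&\to&L^n(F)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
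\mathrm H^{n-1}(\Gamma;F)&\to&\mathrm H^{n-1}(\Gamma;F/M)&\to&\mathrm H^n(\Gamma;M)&\to&\mathrm H^n(\Gamma;F).
\end{array}
$$

The outer vertical maps are bijective, and the second is injective by induction. By the four lemma, the third is injective.

**Step 2: $\mathrm H^m(\Gamma;\mathbb F_p)=0$ for large $m$.**

This is a classical argument of Serre [Br, VIII.3], which we recall. Let $X$ be the universal cover of a finite-dimensional classifying space of $H$, and put

$$Y=\{f\colon\Gamma\to X \mid f(h\gamma)=hf(\gamma)\text{ for all }h\in H,\ \gamma\in\Gamma\}.$$

Evaluation at coset representatives identifies $Y$ with the contractible finite-dimensional CW complex $X^p$. The action $(gf)(\gamma)=f(\gamma g)$ of $\Gamma$ permutes its cells.

The projection $f\mapsto f(1)$ is $H$-equivariant, so the stabilizer of a cell meets $H$ trivially. The stabilizer is therefore finite, and hence trivial because $\Gamma$ is torsion-free. Thus the cellular chains of $Y$ form a free $\mathbb Z\Gamma$-resolution of $\mathbb Z$ of finite length.

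**Step 3: choice of $N$.**

By Steps 1 and 2, $L^m(\mathbb F_p)=0$ for some $m\ge1$. Since $C$ is cyclic of order $p$, there is a nonzero class $x\in\mathrm H^m(C;\mathbb F_p)$. By the definition of a direct limit, $x$ inflates to zero in $\mathrm H^m(\Gamma/N;\mathbb F_p)$ for some $N$.

If some $g\in\Gamma\setminus H$ had $g^p\in N$, then $gH\mapsto gN$ would define a section of $\Gamma/N\to C$. Inflation from $C$ to $\Gamma/N$ would then be injective, contrary to the choice of $N$. ∎

*Proof of Theorem A′, and hence of Theorem A.* The preimage of a finite subgroup of $Q$ satisfies the same hypotheses as $G$, with the same $H$ and $\mathcal N_p$. By (E), we may therefore assume that $Q$ is finite.

For each $\Gamma$ as in Lemma 1, take $N$ from Lemma 2. By (b), choose $V_\Gamma\le N$ normal in $H$ with $H/V_\Gamma$ torsion-free amenable. Then $(*)$ holds, and Lemma 1 shows that $G$ satisfies BC. ∎

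## 4. Braid groups without cohomology

For a prime $p$, let $R=\mathbb Z[t]/\big((t-1)^p\big)$. This ring has $\mathbb Z$-basis $1,t,\dots,t^{p-1}$, and $t$ is a unit in it. The Burau representation [KT, §3.1] gives

$$\rho\colon B_p\to \mathrm{GL}_p(R),\qquad 
\rho(\sigma_i)=I_{i-1}\oplus\begin{pmatrix}1-t&t\\1&0\end{pmatrix}\oplus I_{p-i-1}.$$

We need two classical facts, both visible on the generators. First, modulo $t-1$, the matrix $\rho(\beta)$ is the permutation matrix of $\beta$. Second, $\rho(\beta)v=v$ and $w\rho(\beta)=w$ for the column and row vectors

$$v=(1,1,\dots,1)^{\mathsf T},\qquad w=(1,t,\dots,t^{p-1}).$$

**Lemma 3.** *If the permutation of $\beta\in B_p$ is a $p$-cycle, then $\rho(\beta)^p\ne I$.*

*Proof.* Put $T=\rho(\beta)$, and let $e_1,\dots,e_p$ be the standard basis of $R^p$. Modulo the nilpotent element $t-1$, the vectors $e_1,Te_1,\dots,T^{p-1}e_1$ are the standard basis in some order. Their determinant is therefore a unit, so they form a basis of $R^p$.

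If $T^p=I$, then $T$ permutes this basis cyclically. The fixed vector $v$ must then have the form

$$v=a\,(e_1+Te_1+\dots+T^{p-1}e_1),\qquad a\in R.$$

Apply $w$. Since $wT^ie_1=we_1=1$, we get

$$1+t+\dots+t^{p-1}=pa.$$

This is impossible, because $1,t,\dots,t^{p-1}$ is a $\mathbb Z$-basis of $R$. ∎

*Proof of Theorem B.* Let $P_n$ be the pure braid group. Deleting a strand gives an epimorphism $P_n\to P_{n-1}$ with free kernel [KT, §1.3]. By induction, using (A) and (E), the group $P_n$ is torsion-free and satisfies BC, as was observed by Oyono-Oyono. We apply Lemma 1 to $P_n\trianglelefteq B_n$.

Let $P_n<\Gamma\le B_n$ with $p=[\Gamma:P_n]$ prime. The permutation group $\Gamma/P_n$ has an orbit $S\subseteq\{1,\dots,n\}$ of size $p$. Since $\Gamma$ preserves $S$, deleting the strands that start outside $S$ defines a homomorphism $\Gamma\to B_p$. It maps $P_n$ into $P_p$, and it maps every element of $\Gamma\setminus P_n$ to a braid whose permutation is a $p$-cycle.

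Let $\varphi\colon\Gamma\to\mathrm{GL}_p(R)$ be its composite with $\rho$, and set $V_\Gamma=P_n\cap\ker\varphi$. Lemma 3 gives $(*)$.

The matrices in $\varphi(P_n)$ are congruent to $I$ modulo $t-1$. With respect to the $\mathbb Z$-basis $(t-1)^je_i$ of $R^p$, ordered by $j=0,\dots,p-1$, they act as unitriangular integer matrices. Hence $P_n/V_\Gamma\cong\varphi(P_n)$ is torsion-free and nilpotent, and in particular amenable. By Lemma 1, $B_n$ satisfies BC. ∎
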